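\documentclass[intlim,righttag,10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\so}{{\mathscr O}}
\newcommand{\sg}{{\mathscr G}}
\newcommand{\su}{{\mathscr U}}
\newcommand{\ovk}{\overline{K}}
\newcommand{\rg}{\mathrm{R}\Gamma}
\newcommand{\eet}{\operatorname{\acute{e}t}}
\newcommand{\proeet}{\operatorname{pro\acute{e}t}}
\newcommand{\dr}{\operatorname{dR}}
\newcommand{\hk}{\operatorname{HK}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\BM}{\operatorname{BM}}
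\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Galois representations and \'etale cohomology of Stein spaces]
{Every $p$-adic Galois representation is the \'etale cohomology of a Stein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$. We show that every $p$-adic representation of the absolute Galois group of $K$ is the entire higher \'etale cohomology of a smooth Stein variety of dimension $41$ over $K$, and also of an open subset of the affine space of dimension $13$. In particular, finite dimensional \'etale cohomology need not be Hodge-Tate. The $\ell$-adic cohomologies can be prescribed as well, independently of one another. The main step is a form of Alexander duality that realizes in \'etale cohomology the \v{C}ech homology of any compact metrizable Galois space with finite dimensional orbit space.
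\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a finite extension $K$ of $\Q_p$. We write $\ovk$ for an algebraic closure of $K$, $C$ for the completion of $\ovk$, and $\sg_K$ for $\Gal(\ovk/K)$.

A smooth rigid analytic variety $X$ over $K$ has two geometric $p$-adic cohomologies, related by a map
$$
\varepsilon: H^i_{\eet}(X_C,\Q_p)\to H^i_{\proeet}(X_C,\Q_p),
$$
which is an isomorphism if $X$ is quasi-compact. Colmez and Nizio{\l} constructed Hyodo-Kato cohomology for all such $X$ in \cite{CN3}, and used it to express the pro-\'etale cohomology in terms of differential forms \cite{CN3}, \cite{CN4}. It is the \'etale cohomology, however, that carries the $p$-adic local Langlands correspondence in the case of the Drinfeld tower \cite{CDN1}. It has been computed for certain symmetric spaces \cite{CDN1}, \cite{CDN3}, but little is known about it in general; see \cite[Sec.~2.2.3]{CN6}.

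If $X$ is proper, its \'etale cohomology is finite dimensional and de Rham \cite{Sch}. The same holds if $X$ is algebraic. Moreover, finite dimensionality is the key input in the syntomic proof of the semistable comparison theorem for proper varieties \cite{CN1}, \cite{CN5}. This suggests two questions. Does finite dimensional \'etale cohomology always satisfy a comparison theorem? And which Galois representations arise from it? We answer both questions here.

\subsection{Main results}
We call an open subset of the Berkovich affine space a {\em domain}. It is a smooth, partially proper rigid analytic variety.

\begin{theorem}\label{main}
Let $T$ be a torsion free metrizable profinite abelian group with a continuous action of $\sg_K$. There exists a smooth rigid analytic variety $X$ over $K$ with $\sg_K$-equivariant isomorphisms, compatible as $m\geq 1$ varies,
$$
H^i_{\eet}(X_C,\Z/m)\simeq
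\begin{cases}
\Z/m & \mbox{ if } i=0,\\
T/mT & \mbox{ if } i=22,\\
0 & \mbox{ otherwise.}
\end{cases}
$$
One can take for $X$ a domain in $\A^{13}_K$, or a Stein variety of dimension $41$.
\end{theorem}

Taking for $T$ a product of lattices gives the following statement.

\begin{corollary}\label{reps}
For every prime $\ell$, including $\ell=p$, let $V_\ell$ be a finite dimensional continuous $\Q_\ell$-representation of $\sg_K$. There exists a smooth, geometrically connected Stein variety $X$ of dimension $41$ over $K$ such that, for all $\ell$,
$$
H^{22}_{\eet}(X_C,\Q_\ell)\simeq V_\ell,\qquad H^i_{\eet}(X_C,\Q_\ell)=0\quad\mbox{for } i\neq 0,22,
$$
and such that all the groups $H^i_{\eet}(X_C,\Z/m)$ are finite.
\end{corollary}

So the $p$-adic \'etale cohomology of a smooth Stein variety can be finite dimensional without being Hodge-Tate. None of the conjectures $C_{\rm HT}$, $C_{\dr}$, $C_{\st}$ extends to the \'etale cohomology of Stein varieties, even under the assumption that all cohomology groups with finite coefficients are finite. Also, the map $\varepsilon$ can vanish on a nonzero finite dimensional space (Corollary \ref{kernel}).

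In the other direction, \'etale cohomology can miss the de Rham cohomology completely.

\begin{theorem}\label{derham}
Let $Y$ be a smooth affine variety of pure dimension $e$ over $K$, and let $N=2e+3$. There exists a smooth, geometrically connected rigid analytic variety $X$ over $K$ such that, for all $i\geq 1$ and $m\geq 1$,
$$
H^i_{\eet}(X_C,\Z/m)=0,\qquad \dim_K H^i_{\dr}(X)=\dim_K H^{i-N}_{\dr}(Y).
$$
One can take for $X$ a domain in $\A^N_K$, or a Stein variety of dimension $3N+2$.
\end{theorem}

\begin{remark}
These results show where comparison theorems stop; we do not prove a new comparison theorem. We have not tried to minimize the dimensions (for $p$ odd, characters occur in $\A^7_K$, see Section \ref{characters}), and we do not know what happens for surfaces. We do not control the de Rham cohomology of the varieties in Theorem \ref{main}.
\end{remark}

\begin{remark}
Two earlier results are close to ours. Colmez, Dospinescu, and Nizio{\l} \cite[Th.~A.6]{CDN2} showed that $\varepsilon$ is not injective in degree $2$ for the open unit disc, because $C$ is not spherically complete. In our examples the cohomology groups of an exhaustion satisfy the Mittag-Leffler condition, and the new classes are limits of torsion classes. Colmez, Nizio{\l}, and Shao \cite{CNS} recently disproved the pro-\'etale $C_{\st}$-conjecture of \cite{CN5}, using proper families over discs. That conjecture is true for Stein varieties \cite{CN5}, hence for the varieties in Corollary \ref{reps}.
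\end{remark}

\subsection{Proof of Theorem \ref{main}}
We deduce Theorem \ref{main} from the following version of Alexander duality. Here $\check{H}_j$ denotes reduced \v{C}ech homology.

\begin{theorem}\label{alexander}
Let $M$ be a nonempty compact metrizable space with a continuous action of $\sg_K$. Assume that $M/\sg_K$ has covering dimension $\leq k$, and let $N=2k+3$. There exists a smooth, geometrically connected rigid analytic variety $X$ over $K$ with compatible $\sg_K$-equivariant isomorphisms
$$
H^i_{\eet}(X_C,\Z/m)\simeq \check{H}_{2N-2-i}(M,\Z/m)(-N),\qquad i\geq 1,\ m\geq 1.
$$
One can take for $X$ a domain in $\A^N_K$, or a Stein variety of dimension $3N+2$.
\end{theorem}

The argument has three steps.

In the first step (Section \ref{towers}) we start with a tower $Z_1\leftarrow Z_2\leftarrow\cdots$ of finite morphisms of affine varieties of bounded dimension. We map each $Z_n$ injectively to $\A^N$, so that, inside a large ball, $Z_{n+1}$ lies very close to $Z_n$. The domain $X$ is the union of large quasi-compact pieces of the complements $\A^N\setminus Z_n$. These pieces have infinite mod $p$ cohomology in general. But a countability argument (Section \ref{affinoids}) shows that only algebraic classes survive the restriction from a much larger piece. As a result, the cohomology of $X$ is the inverse limit of the Borel-Moore homologies of the $Z_n$.

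In the second step (Section \ref{compacta}) we attach such a tower to $M$. The $Z_n$ are the coordinate subspace arrangements defined by the nerves of finer and finer coverings of $M$. The coverings come from a map of $M$ to a simplex with totally disconnected fibers; this is what makes the transition morphisms finite. Raising the coordinates to high powers kills, in the limit, everything except the homology of the nerves.

In the third step (Section \ref{moore}) we construct a space $M$ whose homology is $T(13)$, placed in degree $2$. We can take $k=5$ for every $T$ because $\sg_K$ has cohomological dimension $2$.

\begin{remark}
Several ingredients are classical. Our domains are modeled on complements of Wermer sets in complex analysis \cite{We}. The passage to Stein varieties combines Jouanolou's device \cite{Jou} with gluing along H\'enon-type automorphisms, as in \cite{Fo}. The countability argument is that of Gray \cite{Gr}. The spectral sequence of a subspace arrangement is standard; see \cite{BE} for the \'etale setting. The third step is a profinite form of Steenrod's problem on equivariant Moore spaces. That problem has a negative answer for general finite groups \cite{Ca}, and we adapt the usual construction for modules with a free resolution of length two.
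\end{remark}

\subsubsection{Notation and conventions}
An algebraic variety is a reduced separated $K$-scheme of finite type. A morphism of algebraic varieties is called {\em injective} if it is injective on $C$-points. Rigid analytic varieties are separated and are viewed as adic spaces. Such a variety is {\em Stein} if it is an increasing union of affinoids, each of which is a relatively compact Weierstrass domain in the next. All radii belong to $|K^{\times}|$, and $D^s(r)$ is the closed polydisc of dimension $s$ and radius $r$.

We write $\Lambda$ for one of the rings $\Z/m$. For an algebraic or rigid analytic variety $X$ over $K$ we set $H^i(X,\Lambda):=H^i_{\eet}(X_C,\Lambda)$, and similarly for cohomology with compact support. As usual, $\rg_{\eet}(X_C,\Q_\ell):=(\holim_n\rg_{\eet}(X_C,\Z/\ell^n))[1/\ell]$.

For an algebraic variety $Z$ and a compact space $M$ we set
$$
H^{\BM}_j(Z,\Lambda):=\Hom(H^j_c(Z,\Lambda),\Lambda),\qquad
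\check{H}_j(M,\Lambda):=\Hom(\check{H}^j(M,\Lambda),\Lambda),
$$
where $\check{H}^j$ is {\em reduced} \v{C}ech cohomology. The first group is covariant for finite morphisms. For $m\mid m'$, the reduction maps on these groups are the Pontryagin duals of the maps induced by the inclusion $\Z/m\hookrightarrow\Z/m'$. Poincar\'e duality is compatible with these reduction maps, and hence so are all the isomorphisms constructed below.

\section{\'Etale cohomology of large quasi-compact open sets}\label{affinoids}
In this section we compare the cohomology of an algebraic variety with that of the large quasi-compact open subsets of its analytification. The integer $m$ may be divisible by $p$.

\subsection{Countability and continuity}
We will use the following three results.
\begin{enumerate}
\item[(A)] (Huber, \cite[Cor.~3.2.2]{Hub}) For an affinoid $C$-algebra $A$, we have
$H^i_{\eet}(\Spec A,\Lambda)\stackrel{\sim}{\to}H^i_{\eet}(\Spa A,\Lambda)$.
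\item[(B)] (Fujiwara-Gabber, \cite[Th.~6.11]{BM}) For a ring $B$ that is henselian along $(p)$, with $p$-adic completion $\wh{B}$, we have
$H^i_{\eet}(\Spec B[1/p],\Lambda)\stackrel{\sim}{\to}H^i_{\eet}(\Spec \wh{B}[1/p],\Lambda)$.
\item[(C)] (Berkovich, Huber, \cite[Th.~3.8.1]{Hub}) For an algebraic variety $U$, we have
$H^i(U,\Lambda)\stackrel{\sim}{\to}H^i(U^{\rm an},\Lambda)$. There is no condition on $m$ because $C$ has characteristic $0$.
\end{enumerate}

\begin{lemma}\label{countable}
Let $W$ be a quasi-compact rigid analytic variety over $K$.
\begin{enumerate}
\item The groups $H^i(W,\Lambda)$ are countable.
\item Let $a\in H^i(W\times D^1(r),\Lambda)$. If $t\in K$ is small enough, then the restrictions of $a$ to $W\times\{t\}$ and $W\times\{0\}$ are equal in $H^i(W,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2) it suffices to prove that restriction to $W\times\{0\}$ induces an isomorphism
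\begin{equation}\label{continuity}
\varinjlim_{r\to 0}H^i(W\times D^1(r),\Lambda)\stackrel{\sim}{\to}H^i(W,\Lambda).
\end{equation}
Indeed, $a$ then agrees on a smaller disc with the pullback of its restriction to $W\times\{0\}$. By the \v{C}ech spectral sequence of a finite affinoid covering, it is enough to prove (1) and (\ref{continuity}) when $W_C=\Spa A$ is affinoid. Let $A_0\subset A$ be a ring of definition.

The algebra $A$ contains a countable dense $\overline{\Q}$-subalgebra $A'$. The ring $A'\cap A_0$ is countable and its $p$-adic completion is $A_0$. The same holds for its henselization $B$ along $(p)$. By (A) and (B), we have $H^i(W,\Lambda)\simeq H^i_{\eet}(\Spec B[1/p],\Lambda)$. Now $B[1/p]$ is the union of an increasing sequence of finitely generated $\overline{\Q}$-algebras, and each of these has finite \'etale cohomology. This proves (1).

The ring $\varinjlim_nA_0\langle t/p^n\rangle$ is henselian along $(p)$. The kernel of its evaluation at $t=0$ is $p$-divisible, so its $p$-adic completion is $A_0$. Hence (\ref{continuity}) also follows from (A) and (B).
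\end{proof}

\subsection{Stabilization}
\begin{proposition}\label{stable}
Let $U$ be an algebraic variety. Fix $i$ and $m$.
\begin{enumerate}
\item For every large enough quasi-compact open $W\subset U^{\rm an}$, the map $H^i(U,\Lambda)\to H^i(W,\Lambda)$ is injective.
\item Let $W\subset U^{\rm an}$ be a quasi-compact open. For every large enough quasi-compact open $W'\supset W$, the groups $H^i(W',\Lambda)$ and $H^i(U,\Lambda)$ have the same image in $H^i(W,\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall why a tower $(A_n)_n$ of countable abelian groups with countable $\varprojlim^1$ satisfies the Mittag-Leffler condition \cite{Gr}. Fix $s$, and let $I_n\subset A_s$ be the image of $A_n$, $n\geq s$. The group $\varprojlim^1_nA_n$ surjects onto $\varprojlim^1_nI_n$, which is the cokernel of $A_s\to\varprojlim_nA_s/I_n$. This cokernel is uncountable unless the $I_n$ stabilize.

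Now exhaust $U^{\rm an}$ by an increasing sequence of quasi-compact opens $W_n$. By (C), we have exact sequences
$$
0\to{\varprojlim_n}^1H^{j-1}(W_n,\Lambda)\to H^j(U,\Lambda)\to\varprojlim_nH^j(W_n,\Lambda)\to 0.
$$
The middle terms are finite. By Lemma \ref{countable} and the previous paragraph, all the towers $(H^j(W_n,\Lambda))_n$ satisfy the Mittag-Leffler condition. So the finite group $H^i(U,\Lambda)$ equals $\varprojlim_nH^i(W_n,\Lambda)$, which gives (1). In a Mittag-Leffler tower the stable image is the image of the limit, which gives (2).
\end{proof}

\section{Complements of towers of affine varieties}\label{towers}
The goal of this section is the following result.

\begin{theorem}\label{tower}
Let $g_n:Z_{n+1}\to Z_n$, $n\geq 1$, be finite morphisms of affine algebraic varieties of dimension $\leq d$, where $d\geq 1$. Set $N=2d+1$. There exists a smooth rigid analytic variety $X$ over $K$ with compatible $\sg_K$-equivariant isomorphisms
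$$
H^0(X,\Z/m)\simeq\Z/m,\qquad
H^i(X,\Z/m)\simeq\varprojlim_nH^{\BM}_{2N-1-i}(Z_n,\Z/m)(-N),\quad i\geq 1,
$$
for all $m\geq 1$. One can take for $X$ a domain in $\A^N_K$, or a Stein variety of dimension $3N+2$.
\end{theorem}

\subsection{Alexander duality in families}
Let $i\geq 1$. For an affine variety $Z$, set
$$
E^i(Z,\Lambda):=H^{\BM}_{2N-1-i}(Z,\Lambda)(-N).
$$
Let $f:Z\to\A^N$ be finite, and put $U_f:=\A^N\setminus f(Z)$. Poincar\'e duality on $\A^N_C$ identifies $E^i(Z,\Lambda)$ with $\Ext^{i+1}_{\Lambda}(f_*\Lambda,\Lambda)$. Since $\A^N_C$ is acyclic, the map $\Lambda_{f(Z)}\to f_*\Lambda$ induces a $\sg_K$-equivariant map
$$
\cl_f:\ E^i(Z,\Lambda)\simeq\Ext^{i+1}_{\Lambda}(f_*\Lambda,\Lambda)\to H^{i+1}_{f(Z)}(\A^N,\Lambda)\simeq H^i(U_f,\Lambda).
$$
If $f$ is injective, then $\Lambda_{f(Z)}=f_*\Lambda$ and $\cl_f$ is an isomorphism. If $g:Z'\to Z$ is finite, the functoriality of duality gives
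\begin{equation}\label{funct}
\cl_{fg}(a)|_{U_f}=\cl_f(g_*a),\qquad a\in E^i(Z',\Lambda).
\end{equation}

\begin{lemma}\label{family}
Let $F:Z\times\A^1\to\A^N\times\A^1$ be a finite morphism over $\A^1$, with fibers $F_t$. Let $\su$ be the complement of its image. For each $a\in E^i(Z,\Lambda)$, there is a class in $H^i(\su,\Lambda)$ that restricts to $\cl_{F_t}(a)$ on $U_{F_t}$ for every $t\in K$.
\end{lemma}

\begin{proof}
Let $\pi:\A^N\times\A^1\to\A^1$ be the projection, and let $\alpha\in\Ext^{i+1}_{\Lambda}(F_*\Lambda,\Lambda)$. Apply $\mathrm{R}\pi_!$ to $\alpha$ and take cohomology in degree $2N-1-i$. We get a morphism of constant sheaves $H^{2N-1-i}_c(Z,\Lambda)\to\Lambda(-N)$ on $\A^1_C$, that is, an element $\delta(\alpha)\in E^i(Z,\Lambda)$.

Applying $H^2_c(\A^1,-)$ to this morphism shows that $\delta$ is the composition of Poincar\'e duality on $\A^{N+1}_C$ with the K\"unneth isomorphism. So $\delta$ is bijective. By proper base change, $\delta(\alpha)$ is the element that corresponds, under duality on $\A^N_C$, to the restriction of $\alpha$ to any fiber of $\pi$.

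The required class is the image of $\delta^{-1}(a)$ under the map
$$
\Ext^{i+1}_{\Lambda}(F_*\Lambda,\Lambda)\to H^{i+1}_{F(Z\times\A^1)}(\A^{N+1},\Lambda)\simeq H^i(\su,\Lambda),
$$
because this map commutes with restriction to the fibers of $\pi$.
\end{proof}

\subsection{Making a finite morphism injective}
For $n\geq 1$, we say that a property of the groups $H^i(-,\Z/m)$ holds {\em at level $n$} if it holds for all $i\leq n$ and $m\leq n$ (and $i\geq 1$, if the maps $\cl$ are involved).

\begin{proposition}\label{move}
Let $Z$ be affine of dimension $\leq d$, let $N=2d+1$, and let $f:Z\to\A^N$ be finite. Let $W\subset U_f^{\rm an}$ be a quasi-compact open, and let $n\geq 1$. There exists a finite injective morphism $f':Z\to\A^N$ such that $W\subset U_{f'}^{\rm an}$ and, at level $n$,
$$
\cl_{f'}(a)|_W=\cl_f(a)|_W,\qquad a\in E^i(Z,\Lambda).
$$
\end{proposition}

\begin{proof}
By Noether normalization, after a linear change of coordinates we can write $f=(u,v):Z\to\A^d\times\A^{d+1}$ with $u$ finite. Let $L\subset\so(Z)$ be a finite dimensional subspace that generates $\so(Z)$ and contains the coordinates of $v$.

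Let $P$ be the complement of the diagonal in $Z\times_{\A^d}Z$. It has dimension $\leq d$. For a point $(z,z')$ of $P$, the equation $w(z)=w(z')$ imposes $d+1$ independent linear conditions on $w\in L^{d+1}$. Hence the $w$ for which $(u,w)$ is not injective lie in a proper closed subset of the affine space $L^{d+1}$. Choose a $K$-point $w$ outside this subset, and set
$$
F(z,t):=(u(z),\ (1-t)v(z)+tw(z),\ t).
$$
The morphism $F$ is finite because $u$ is. We have $F_0=f$, and $F_t$ is injective for all but finitely many $t\in K$.

The image of $F$ meets $W\times D^1(1)$ in a quasi-compact analytic subset on which $t$ is invertible. So $W\times D^1(r)\subset\su^{\rm an}$ for small $r$. Restrict the classes from Lemma \ref{family} to $W\times D^1(r)$. There are only finitely many of them at level $n$. By Lemma \ref{countable}(2), we can take $f'=F_t$ for any small enough $t\neq 0$.
\end{proof}

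\subsection{Proof of Theorem \ref{tower}}\label{construction}
We will construct finite injective morphisms $f_n:Z_n\to\A^N$, with complements $U_n:=U_{f_n}$. We will also construct smooth quasi-compact varieties $X_n$ with morphisms $X_n\to U_n^{\rm an}$, and open immersions $X_{n-1}\hookrightarrow X_n$ over $\A^{N,{\rm an}}$. Write $\cl_n:E^i(Z_n,\Lambda)\to H^i(X_n,\Lambda)$ for the map induced by $\cl_{f_n}$. We require the following conditions at level $n$ (the first and the third for $n\geq 2$).
\begin{enumerate}
\item[(a)] $\cl_n(a)|_{X_{n-1}}=\cl_{n-1}(g_{n-1,*}a)$ for all $a\in E^i(Z_n,\Lambda)$.
\item[(b)] The map $H^i(U_n,\Lambda)\to H^i(X_n,\Lambda)$ is injective.
\item[(c)] The groups $H^i(X_n,\Lambda)$ and $H^i(U_n,\Lambda)$ have the same image in $H^i(X_{n-1},\Lambda)$.
\end{enumerate}

Let us check that $X:=\bigcup_nX_n$ then has the stated cohomology. Fix $m$ and $i\geq 1$, and consider only $n\geq i,m$. By (a), the maps $\cl_n$ form a morphism of towers. By (b), and since $\cl_{f_n}$ is bijective, this morphism is injective. By (c) and (a), the transition maps of its cokernel are zero. The two towers therefore have the same $\varprojlim$ and $\varprojlim^1$, and the latter vanishes because the groups $E^i(Z_n,\Lambda)$ are finite. For $i=0$ the same argument applies to the constant tower $H^0(U_n,\Lambda)=\Lambda$. We conclude using the exact sequence
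$$
0\to{\varprojlim_n}^1H^{i-1}(X_n,\Lambda)\to H^i(X,\Lambda)\to\varprojlim_nH^i(X_n,\Lambda)\to 0.
$$

We now give the two constructions. In both, $f_1$ is obtained by applying Proposition \ref{move} to any finite morphism $Z_1\to\A^d\subset\A^N$.

\smallskip
(i) {\em Domains.} Once $f_n$ is chosen, pick finitely many equations $\varphi_{n,j}$ for $f_n(Z_n)$, and put
$$
W_n(R):=\{x:\ \|x\|\leq R,\ \max_j|\varphi_{n,j}(x)|\geq R^{-1}\}.
$$
These quasi-compact opens exhaust $U_n^{\rm an}$. For $R<R'$, the set $W_n(R)$ lies in the interior of $W_n(R')$ in the Berkovich affine space.

Take $X_1=W_1(R)$ with $R$ large. Suppose that $X_{n-1}$ has been constructed. Apply Proposition \ref{move} to $f_{n-1}g_{n-1}$ and $W=X_{n-1}$, and call the resulting morphism $f_n$. By (\ref{funct}), condition (a) will hold. Choose $R$ with $X_{n-1}\subset W_n(R)$. By Proposition \ref{stable}, conditions (b) and (c) hold for $X_n:=W_n(R')$ if $R'>R$ is large enough. Each $X_{n-1}$ lies in the interior of $X_n$, so the union is a domain.

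\smallskip
(ii) {\em Stein varieties.} Any closed subset of $\A^N$ is the zero set of $N+1$ polynomials. So, once $f_n$ is chosen, we can pick equations $\varphi_{n,0},\ldots,\varphi_{n,N}$ for $f_n(Z_n)$. Let $(x,y,z)$ be the coordinates on $\A^N\times\A^{N+1}\times\A^{N+1}$, and set
$$
Q_n(x,y):=\sum_j\varphi_{n,j}(x)y_j,\qquad J_n:=\{(x,y):\ Q_n(x,y)=1\}.
$$
The projection $J_n\to U_n$ is a Zariski locally trivial fibration in affine spaces, so it induces an isomorphism on cohomology. For $\rho\leq|p|$, consider the affinoid
$$
V_n(R,\rho):=\{(x,y,z):\ \|x\|\leq R,\ \|y\|\leq R,\ |Q_n(x,y)-1|\leq\rho,\ \|z\|\leq\rho\}.
$$
The map $(x,y,z)\mapsto((x,y/Q_n),(Q_n-1,z))$ is an isomorphism over $U_n^{\rm an}$
\begin{equation}\label{product}
V_n(R,\rho)\simeq J_n(R)\times D^{N+2}(\rho),
\end{equation}
where $J_n(R)\subset J_n^{\rm an}$ is defined by $\|x\|,\|y\|\leq R$.

We claim the following.
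\begin{enumerate}
\item[($\star$)] For every $R$ there exist $R'>R$ and $\rho<|p|$ such that, at level $n$, the group $H^i(U_n,\Lambda)$ injects into $H^i(V_n(R',|p|),\Lambda)$, and these two groups have the same image in $H^i(V_n(R,\rho),\Lambda)$.
\end{enumerate}
Indeed, apply Proposition \ref{stable} to the variety $J_n\times\A^{N+2}$. It gives the analogous statement for an inclusion $J_n(R)\times D^{N+2}(1)\subset J_n(R')\times D^{N+2}(r)$ with $R'>R$ and $r>1$. Rescale $\A^{N+2}$ by a scalar of absolute value $\rho:=|p|/r$, and use (\ref{product}).

We will take $X_n=V_n(R_n,|p|)$, starting with a large $R_1$. Suppose that $X_{n-1}$ has been constructed. It is a product $S\times D^{N+1}(|p|)$, where $S$ is a Weierstrass domain in a polydisc with coordinates $(x,y)$. Choose a quasi-compact open $W\subset U_{n-1}^{\rm an}$ that contains the image of $X_{n-1}$. Apply Proposition \ref{move} to $f_{n-1}g_{n-1}$ and $W$, and call the resulting morphism $f_n$.

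The functions $\varphi_{n,j}$ have no common zero on $S$. Hence $\sum_j\varphi_{n,j}\sigma_j=1$ for some $\sigma_j\in\so(S)$. Choose $R$ larger than $R_{n-1}$ and than the supremum norms of the $\sigma_j$. Let $R_n:=R'$ and $\rho$ be given by ($\star$). For polynomials $s=(s_0,\ldots,s_N)$ in $(x,y)$ and for $\lambda\in K^{\times}$, the formula
$$
\Phi(x,y,z):=(x,\ s(x,y)+\lambda z,\ \lambda y)
$$
defines a polynomial automorphism of $\A^{3N+2}$ over $\A^N$. On $X_{n-1}$ we have
$$
Q_n\circ\Phi-1=\sum_j\varphi_{n,j}\cdot(s_j-\sigma_j+\lambda z_j).
$$
Polynomials are dense in $\so(S)$. Taking $s_j$ close to $\sigma_j$ and $\lambda$ small, we get $\Phi(X_{n-1})\subset V_n(R,\rho)$.

We embed $X_{n-1}$ into $X_n$ by $\Phi$. Condition (a) holds by the choice of $f_n$, and conditions (b), (c) hold by ($\star$). The image $\Phi(X_{n-1})$ is defined by finitely many inequalities $|P|\leq 1$ with $P$ a polynomial, so it is a Weierstrass domain in $X_n$. It is relatively compact in $X_n$ because $R<R_n$ and $\rho<|p|$. Hence $X$ is Stein. \qed

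\section{Towers attached to compact Galois spaces}\label{compacta}
In this section we prove Theorem \ref{alexander}. It follows from Theorem \ref{tower}, with $d=k+1$, and the next proposition.

\begin{proposition}\label{nerve}
Let $M$ be as in Theorem \ref{alexander}. There exist finite morphisms $g_n:Z_{n+1}\to Z_n$ of affine varieties of dimension $\leq k+1$, and compatible $\sg_K$-equivariant isomorphisms
$$
\varinjlim_nH^j_c(Z_n,\Z/m)\simeq\check{H}^{j-1}(M,\Z/m),\qquad j\in\Z,\ m\geq 1.
$$
\end{proposition}

\subsection{Coverings}
Choose a $\sg_K$-invariant metric on $M$. By a theorem of Hurewicz \cite{Hur}, a compact metrizable space of dimension $\leq k$ admits a continuous map with totally disconnected fibers to the $k$-simplex $\Sigma$. Apply this to $M/\sg_K$, and let $h:M\to\Sigma$ be the resulting $\sg_K$-invariant map. The orbits of $\sg_K$ are profinite, so the fibers of $h$ are totally disconnected as well.

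Let $\Sigma_n$ be the $n$-th barycentric subdivision of $\Sigma$, and let $\St_n(v)$ be the open star of a vertex $v$ of $\Sigma_n$. A {\em $\delta$-component} of a subset of $M$ is a class for the equivalence relation on that subset generated by ``being at distance $<\delta$''. Define
$$
I_n:=\{(v,A):\ v\mbox{ a vertex of }\Sigma_n,\ A\mbox{ a $\tfrac1n$-component of }h^{-1}(\St_n(v))\}.
$$
This is a finite set with a continuous action of $\sg_K$, and it indexes an open covering of $M$. Let $\Delta_n$ be the nerve of this covering. We view it as a poset of subsets of $I_n$, {\em including the empty set}. Distinct elements of a simplex of $\Delta_n$ lie over distinct vertices of a simplex of $\Sigma_n$. So $|\sigma|\leq k+1$ for all $\sigma\in\Delta_n$.

\begin{lemma}\label{carrier}
\begin{enumerate}
\item The mesh of the covering indexed by $I_n$ tends to $0$.
\item There is a $\sg_K$-equivariant map $c:I_{n+1}\to\Delta_n\setminus\{\emptyset\}$ with the following properties. The open set indexed by $w$ is contained in all the open sets indexed by $c(w)$. The elements $w_0,\ldots,w_j$ of any simplex of $\Delta_{n+1}$ can be numbered so that $c(w_0)\subsetneq\cdots\subsetneq c(w_j)$.
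\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, there are $\eta>0$ and finite chains in $M$ of diameter $\geq\eta$, such that both the lengths of their steps and the diameters of their images under $h$ tend to $0$. A subsequence converges in the Hausdorff metric. The limit is connected, has diameter $\geq\eta$, and lies in a fiber of $h$. This is impossible.

For (2), let $w=(b,A)\in I_{n+1}$. The vertex $b$ is the barycenter of a simplex $\tau$ of $\Sigma_n$. For every vertex $v$ of $\tau$ we have $\St_{n+1}(b)\subset\St_n(v)$. So $A$ lies in a unique $\frac1n$-component $A_v$ of $h^{-1}(\St_n(v))$. Put $c(w):=\{(v,A_v):v\in\tau\}$.

Now let $w_0,\ldots,w_j$ index open sets with a common point $x$. The corresponding simplices of $\Sigma_n$ form a flag, say $\tau_0\subsetneq\cdots\subsetneq\tau_j$. For $v\in\tau_s$, the set $A_v$ attached to $w_s$ is the component that contains $x$. It does not depend on $s$, and the claim follows.
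\end{proof}

Setting $c(\sigma):=\bigcup_{w\in\sigma}c(w)$, we obtain an order preserving map $c:\Delta_{n+1}\to\Delta_n$. Let $\Delta_n^+:=\Delta_n\setminus\{\emptyset\}$. The order complex of $\Delta_n^+$ is the barycentric subdivision of the nerve. Any choice of elements $r(w)\in c(w)$ gives a refinement map $r$ with $r(\sigma)\subset c(\sigma)$. Hence $r$ and $c$ induce homotopic maps of order complexes. By Lemma \ref{carrier}(1), our coverings are cofinal among all open coverings of $M$, and so
\begin{equation}\label{cech}
\varinjlim_{n,\,c^*}\wt{H}^j(\Delta_n^+,\Lambda)\simeq\check{H}^j(M,\Lambda).
\end{equation}

\subsection{Subspace arrangements}
Let $\sg_K$ act semilinearly on the affine space $\A^{I_n}_{\ovk}$ by permuting the basis vectors $e_u$, $u\in I_n$. This defines a $K$-structure. The union of coordinate subspaces
$$
Z_{n,\ovk}:=\bigcup_{\sigma\in\Delta_n}\A^{\sigma}_{\ovk}
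$$
is $\sg_K$-stable. It descends to an affine variety $Z_n$ of dimension $\leq k+1$. Set
$$
g_n\Big(\sum_{w\in I_{n+1}}x_we_w\Big):=\sum_{w\in I_{n+1}}x_w^{n!}\sum_{u\in c(w)}e_u.
$$
This morphism is defined over $K$, and it maps $\A^{\sigma}$ to $\A^{c(\sigma)}$. On $\A^\sigma$ it is the $n!$-th power map on the coordinates, followed by a linear map. The linear map is injective, because by Lemma \ref{carrier}(2) the images of the basis vectors have strictly increasing supports. Hence $g_n:Z_{n+1}\to Z_n$ is finite.

\begin{proof}[Proof of Proposition \ref{nerve}]
On $Z_{n,C}$ we have the complex of sheaves
$$
0\to\Lambda\to\bigoplus_{\sigma_0}\Lambda_{\A^{\sigma_0}}\to\bigoplus_{\sigma_0\subsetneq\sigma_1}\Lambda_{\A^{\sigma_0}}\to\bigoplus_{\sigma_0\subsetneq\sigma_1\subsetneq\sigma_2}\Lambda_{\A^{\sigma_0}}\to\cdots,
$$
where the sums run over the chains in $\Delta_n$. Its stalk at a point with support $\tau$ is the augmented cochain complex of the poset $\{\sigma\in\Delta_n:\sigma\supset\tau\}$. This poset has a least element, so the complex is exact. We get a $\sg_K$-equivariant spectral sequence
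$$
E_1^{a,b}(n)=\bigoplus_{\sigma_0\subsetneq\cdots\subsetneq\sigma_a}H^b_c(\A^{\sigma_0}_C,\Lambda)\Rightarrow H^{a+b}_c(Z_n,\Lambda).
$$
The map $g_n^*$ extends to a morphism of spectral sequences. On the $E_1$-terms it is given by
$$
(g_n^*\phi)(\sigma_0,\ldots,\sigma_a)=g_n^*\big(\phi(c(\sigma_0),\ldots,c(\sigma_a))\big),
$$
where $\phi$ is extended by $0$ to chains with repetitions.

The cohomology with compact support of $\A^{\sigma}_C$ is concentrated in degree $2|\sigma|$, and the $n!$-th power map acts on it by $(n!)^{|\sigma|}$. So, for $n\geq m$, the transition maps vanish on the rows $b>0$.

In the row $b=0$, only the chains with $\sigma_0=\emptyset$ contribute. This row is therefore the augmented cochain complex of $\Delta_n^+$, shifted by one, and its transition maps are $c^*$. Passing to the colimit over $n$, we obtain
$$
\varinjlim_nH^j_c(Z_n,\Lambda)\simeq\varinjlim_n\wt{H}^{j-1}(\Delta_n^+,\Lambda).
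$$
It remains to apply (\ref{cech}).
\end{proof}

\section{Equivariant Moore spaces}\label{moore}
In this section we construct the space $M$ needed for Theorem \ref{main}. We write $G:=\sg_K$. We use only two properties of $G$: it is metrizable, and it has cohomological dimension $2$ \cite[II.5]{Se}.

\begin{proposition}\label{steenrod}
Let $T$ be as in Theorem \ref{main}. There exists a nonempty compact metrizable $G$-space $M$, with $\dim M/G\leq 5$, such that, compatibly for all $m\geq 1$,
$$
\check{H}_2(M,\Z/m)\simeq T/mT,\qquad\check{H}_j(M,\Z/m)=0\quad\mbox{for }j\neq 2.
$$
\end{proposition}

\subsection{Free resolutions}
Let $R:=\wh{\Z}[[G]]$ and $F:=\prod_{\N}R$. By a {\em module} we mean a metrizable profinite $R$-module. A morphism from $F$ to a module $A$ is the same thing as a sequence in $A$ that tends to $0$. It follows that $F$ is projective, and that every module is a quotient of $F$.

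\begin{lemma}\label{resolution}
There is an exact sequence of modules $0\to F_2\to F_1\to F_0\to T\to 0$ with all $F_i\simeq F$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to P\to F\to F\to T\to 0$. Being torsion free, $T$ is projective over $\wh{\Z}$. So, for every finite module $A$,
$$
\Ext^1_R(P,A)\simeq\Ext^3_R(T,A)\simeq H^3(G,\Hom_{\rm cont}(T,A))=0.
$$
Hence $P$ is projective (see \cite{Br} for this homological algebra), and $F\simeq P\times P'$ for some module $P'$. Since $F\simeq F^{\N}$, we have $P\times F\simeq P\times(P'\times P)^{\N}\simeq F$. Now replace the map $P\to F$ by its product with the identity of $F$.
\end{proof}

\subsection{Attaching cells}
By a {\em tower} we mean here an inverse sequence $Y=(Y_n)_n$ of pointed finite $G$-CW complexes and pointed equivariant maps, with the following properties. The group $G$ acts on each $Y_n$ through a finite quotient. Each $Y_n$ is simply connected and has finite reduced homology groups.

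By Serre's theorem, the homotopy groups of $Y_n$ are then finite too. So we can define the modules
$$
H_j(Y):=\varprojlim_n\wt{H}_j(Y_n,\Z),\qquad\pi_j(Y):=\varprojlim_n\pi_j(Y_n).
$$
All inverse limits below are limits of finite groups, and hence preserve exact sequences.

For $j\geq 2$ and $e\geq 1$, let $M(e,j)$ be the sphere $S^j$ with a $(j+1)$-cell attached by a map of degree $e$. For $e\mid e'$, let $q:M(e',j)\to M(e,j)$ be the standard map, which is the identity on $S^j$ and has degree $e'/e$ on the top cell. The Puppe sequence gives the following facts for a pointed simply connected space $B$.
\begin{enumerate}
\item[(M1)] A class in $\pi_j(B)$ that is killed by $e$ extends to a map $M(e,j)\to B$.
\item[(M2)] Assume that $e'/e$ kills $\pi_{j+1}(B)$. Two maps $M(e,j)\to B$ that are homotopic on $S^j$ become homotopic after composition with $q:M(e',j)\to M(e,j)$.
\end{enumerate}

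Suppose we are given a decreasing sequence $(G_n)$ of open normal subgroups of $G$ with trivial intersection, an increasing sequence of integers $r_n\to\infty$, and positive integers $e_n$ with $n!\,e_{n-1}\mid e_n$. Set
\begin{equation}\label{sphere}
S_n:=\bigvee_{1\leq s\leq r_n}\ \bigvee_{G/G_n}M(e_n,j).
\end{equation}
We map $S_n$ to $S_{n-1}$ by collapsing the summands with $s>r_{n-1}$, and by using $q$ and the projection $G/G_n\to G/G_{n-1}$ on the others. This gives a tower $S$ with $H_j(S)=F$ and with no other homology.

\begin{lemma}\label{attach}
Let $Y$ be a tower, let $j\geq 2$, and let $\alpha:F\to\pi_j(Y)$ be a morphism. There is a tower $Y'$, with $Y'_n$ obtained from $Y_n$ by attaching cells of dimensions $j+1$ and $j+2$, and there is an exact sequence
$$
0\to H_{j+1}(Y)\to H_{j+1}(Y')\to F\to H_j(Y)\to H_j(Y')\to 0.
$$
The map $F\to H_j(Y)$ is $\alpha$ followed by the Hurewicz map. In all other degrees, $Y$ and $Y'$ have the same homology.
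\end{lemma}

\begin{proof}
Let $(a_s)_s$ be the sequence in $\pi_j(Y)$ that defines $\alpha$. Choose $r_n$ so that $a_s$ maps to $0$ in $\pi_j(Y_n)$ for $s>r_n$. Choose $G_n$ acting trivially on $Y_n$.

We choose $e_n$ and maps $u_{n,s}:M(e_n,j)\to Y_n$, $s\leq r_n$, by induction on $n$. By (M1), for $e_n$ sufficiently divisible there are cellular maps $u_{n,s}$ whose restrictions to $S^j$ represent $a_s$. By (M2), after replacing $e_n$ by a multiple, the composition of $u_{n,s}$ with $Y_n\to Y_{n-1}$ is homotopic to $u_{n-1,s}q$ for $s\leq r_{n-1}$, and is null-homotopic for $s>r_{n-1}$.

The group $G_n$ acts trivially on $Y_n$ and $Y_{n-1}$. So these pointed maps and homotopies extend equivariantly to the complex $S_n$ of (\ref{sphere}). We obtain equivariant maps $u_n:S_n\to Y_n$ that commute with the transition maps up to equivariant homotopy.

Let $Y'_n$ be the reduced mapping cone of $u_n$. It is simply connected and has finite reduced homology. The homotopies define equivariant maps $Y'_n\to Y'_{n-1}$ that are compatible with the long exact homology sequences of the cones. The lemma follows by taking the inverse limit of these sequences.
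\end{proof}

\begin{proof}[Proof of Proposition \ref{steenrod}]
We use the resolution from Lemma \ref{resolution}. Let $Y^0$ be a tower (\ref{sphere}) with $j=2$, so that $\pi_2(Y^0)=H_2(Y^0)=F_0$. Apply Lemma \ref{attach} to the map $F_1\to F_0$. We get a tower $Y^1$ of complexes of dimension $\leq 4$, with
$$
H_2(Y^1)=T,\qquad H_3(Y^1)=F_2,
$$
and with no other homology.

For a simply connected space the Hurewicz map is surjective in degree $3$. So $\pi_3(Y^1)\to H_3(Y^1)=F_2$ is surjective. It has a section because $F_2$ is projective. Apply Lemma \ref{attach} to this section. We get a tower $Y$ of complexes of dimension $\leq 5$, whose only homology is $H_2(Y)=T$.

Set $M:=\varprojlim_nY_n$. By compactness, $M/G=\varprojlim_nY_n/G$. This is an inverse limit of compact metrizable spaces of dimension $\leq 5$, so it has dimension $\leq 5$. By the continuity of \v{C}ech cohomology, $\check{H}_j(M,\Z/m)=\varprojlim_n\wt{H}_j(Y_n,\Z/m)$. The universal coefficient theorem then gives exact sequences
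$$
0\to H_j(Y)/m\to\check{H}_j(M,\Z/m)\to H_{j-1}(Y)[m]\to 0.
$$
Since $T[m]=0$, the proposition follows.
\end{proof}

\section{Applications and examples}
\subsection{Realization of Galois representations}
\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{steenrod} to the Tate twist $T(13)$. Then apply Theorem \ref{alexander} to the resulting space $M$, with $k=5$ and $N=13$. For $i\geq 1$ we get
$$
H^i(X,\Z/m)\simeq\check{H}_{24-i}(M,\Z/m)(-13).
$$
This group is $T/mT$ for $i=22$, and it is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reps}]
Choose $\sg_K$-stable lattices $T_\ell\subset V_\ell$, and apply Theorem \ref{main} to $T=\prod_\ell T_\ell$. The groups $T/mT$ are finite. The towers $(H^i(X,\Z/\ell^n))_n$ have surjective transition maps. So $H^i_{\eet}(X_C,\Z_\ell)$ is $\Z_\ell$ for $i=0$, is $T_\ell$ for $i=22$, and is $0$ otherwise.
\end{proof}

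\begin{remark}
Theorem \ref{main} does not require $T$ to be finitely generated. For example, it applies to $\Z_p[[\sg_K]]$. It also applies to any continuous representation of $\sg_K$ on a finite free module over a $p$-torsion free complete noetherian local $\Z_p$-algebra with finite residue field.
\end{remark}

\subsection{The map to pro-\'etale cohomology}
\begin{corollary}\label{kernel}
Let $X$ be as in Corollary \ref{reps}. Assume that none of the Sen weights of $V_p$ is an integer. Then $\varepsilon:H^{22}_{\eet}(X_C,\Q_p)\to H^{22}_{\proeet}(X_C,\Q_p)$ is zero.
\end{corollary}

\begin{proof}
For a smooth Stein variety and $i\geq 1$, the comparison theorem of Colmez and Nizio{\l} (see \cite{CN4}, \cite[Sec.~2.3]{CN6}) gives a $\sg_K$-equivariant exact sequence
$$
0\to\Omega^{i-1}(X_C)/\ker d\to H^i_{\proeet}(X_C,\Q_p(i))\to(H^i_{\hk}(X_C)\wh{\otimes}\B^+_{\st})^{N=0,\varphi=p^i}\to 0.
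$$
Here $N$ is the monodromy operator. The Hyodo-Kato cohomology is a projective limit of finite dimensional spaces with a smooth action of $\sg_K$.

By the assumption on the Sen weights, $\Hom_{\sg_L}(V_p,C(j))=0$ for every finite extension $L$ of $K$ and every $j\in\Z$. By d\'evissage, we also have $\Hom_{\sg_L}(V_p(22),\B^+_{\dr})=0$. So $V_p(22)$ has no nonzero equivariant map to the right-hand term of the sequence. The left-hand term embeds into $\Omega^i(X)\wh{\otimes}_KC$, and hence into a product of copies of $C$. So $V_p(22)$ has no nonzero equivariant map to this term either.
\end{proof}

\subsection{De Rham cohomology}
\begin{proof}[Proof of Theorem \ref{derham}]
Take $Z_n:=Y\times\A^1$ and $g_n(y,t):=(y,t^{n+1})$. Then $d=e+1$ and $N=2e+3$. The map $g_{n,*}$ is multiplication by $n+1$ on Borel-Moore homology. So any variety $X$ constructed from this tower as in Section \ref{construction} has $H^i(X,\Z/m)=0$ for all $i\geq 1$ and $m\geq 1$. We will refine that construction so as to control the de Rham cohomology as well.

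Fix an embedding $K\subset\CC$. For a smooth algebraic variety $U$, set $H^i(U,\CC):=H^i_{\dr}(U)\otimes_K\CC$. This is the Betti cohomology of $U(\CC)$. For a quasi-compact open $W\subset U^{\rm an}$, set $H^i(W,\CC):=H^i_{\dr}(W^{\dagger})\otimes_K\CC$, where $W^{\dagger}$ carries the induced dagger structure. Define $E^i(Z,\CC)$ using Betti cohomology.

The results used in Section \ref{construction} hold for these groups, for the following reasons. The definition of $\cl_f$ and the proof of Lemma \ref{family} apply to Betti cohomology without change. Lemma \ref{countable}(2) is replaced by the overconvergent Poincar\'e lemma \cite{GK1}. The spaces $H^i_{\dr}(W^{\dagger})$ are finite dimensional \cite{GK2}, so the Mittag-Leffler condition is automatic. Together with Kiehl's isomorphism $H^i_{\dr}(U)\simeq H^i_{\dr}(U^{\rm an})$ \cite{Ki}, this gives Proposition \ref{stable} for smooth $U$. Finally, the morphisms $X_n\to U_n^{\rm an}$, $X_{n-1}\to X_n$, and (\ref{product}) are given by rational functions, so they respect the dagger structures.

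We can therefore impose conditions (a), (b), (c) on the groups $H^i(-,\CC)$, $i\leq n$, as well. Fix $i\geq 1$. Then the tower $(H^i_{\dr}(X_n^{\dagger})\otimes_K\CC)_n$ is pro-isomorphic to the tower $(E^i(Z_n,\CC))_n$, whose transition maps are bijective. We have $H^i_{\dr}(X)=\varprojlim_nH^i_{\dr}(X_n^{\dagger})$. Hence
$$
\dim_KH^i_{\dr}(X)=\dim_{\CC}H^{\BM}_{2N-1-i}(Y(\CC)\times\CC,\CC).
$$
By Poincar\'e duality in complex dimension $e+1$, the right-hand side is $\dim_KH^{i-N}_{\dr}(Y)$.
\end{proof}

\subsection{Characters}\label{characters}
For representations of rank one, the space $M$ can be written down explicitly. Assume that $p$ is odd. Let $u>1$ be an integer that generates $\Z_p^{\times}$ topologically, and let $Y$ be the mapping torus of the map $z\mapsto z^u$ of the circle.

Let $Y_n\to Y$ be the cyclic covering of degree $e_n=(p-1)p^{n-1}$ in the direction of the base circle. The Wang sequence shows that $H_2(Y_n,\Z)=0$, and gives an exact sequence
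$$
0\to\Z/(u^{e_n}-1)\to H_1(Y_n,\Z)\to\Z\to 0.
$$
The transition maps are the projections on the left-hand terms, and multiplication by $p$ on the right-hand terms. The $p$-primary part of the left-hand term is $\Z/p^n$. The action on it identifies the group of deck transformations with $(\Z/p^n)^{\times}$.

So $\Z_p^{\times}$ acts on $M:=\varprojlim_nY_n$. The only reduced homology of $M$ with coefficients in $\Z/p^r$ is $\check{H}_1(M,\Z/p^r)=\Z/p^r$, with the tautological action.

Let $\chi:\sg_K\to\Z_p^{\times}$ be any continuous character, and let $\sg_K$ act on $M$ through $\chi$. Theorem \ref{alexander}, with $k=2$, gives a geometrically connected domain $X\subset\A^7_K$ whose only higher $p$-adic \'etale cohomology group is
$$
H^{11}_{\eet}(X_C,\Z_p)\simeq\Z_p(\chi)(-7).
$$
This representation is not Hodge-Tate if the Sen weight of $\chi$ is not an integer.

\end{document}
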